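# Long cluster states from a semiconductor spin with two qubits per photon

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin of a quantum dot can emit photonic cluster states on demand. In the Lindner–Rudolph protocol, it must precess slowly on the scale of the radiative lifetime $T_1$, yet quickly on the scale of the dephasing time $T_2^*$. Here we show theoretically that this conflict disappears when the dot is placed in a tesla-scale field and the frequency of each photon is kept as a second qubit. Each emission then transfers the spin state to the photon and creates a new spin–photon Bell pair. The spin and $n$ photons form a $2n$-qubit linear cluster state, with no spin initialization, rotation pulse or cycling transition. We prove that the attainable length grows as $(T_2^*/T_1)^2$, up to a squared logarithm, whereas that of the polarization-encoded protocol grows at most as $T_2^*/T_1$. In the model fitted by Coste *et al.* to their device, the spin–photon–photon fidelity rises from 63% to at least 89%, and it stays above 50% for 11 photons, or 22 qubits.

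---

Measurement-based optical quantum computing consumes large entangled states of identical photons. A single spin can produce linear cluster states by emitting photons one after another [1]. In the scheme of Lindner and Rudolph (LR) [2], emission copies the spin onto the photon polarization, and a weak magnetic field rotates the spin by $\pi/2$ between emissions. Coste *et al.* implemented it with an electron in a micropillar cavity and inferred fidelities of 80% and 63% for one and two photons [3].

A hole spin has since given seven entangled qubits, with a fidelity per cycle of 93.5% [4], and GHZ states of more than a dozen photons have been reported [5]. Theoretical studies agree that LR cluster states are limited by a compromise: a faster precession reduces nuclear dephasing but turns the random emission time into a gate error [2,6,7]. Time-bin protocols [8] avoid this compromise at the price of spin rotation pulses and an engineered cycling transition, whose imperfections then limit the fidelity [7]. They have reached four-qubit GHZ states with 66.5% fidelity [9].

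In a strong field, the colour of the photon reveals the decay path. Spin–photon entanglement experiments erased this information [10]. Later proposals encoded a single qubit in frequency, using Raman scattering [11] or narrow-band input photons [12]. Ref. [13] remarked that the four optical lines could yield spin-entangled frequency qudits. Several qubits per photon have long been used in down-conversion cluster states [14], and cluster states have a standard description in terms of Bell pairs [15]. To our knowledge, the protocol below and the bounds separating it from the LR protocol are new.

We consider a charged dot in a transverse field $B$ along $y$, excited by $H$-polarized pulses with period $T$. The ground and excited doublets have Larmor frequencies $\omega_g\neq\omega_e$, both proportional to $B$. Frozen Overhauser fields add random Larmor vectors with standard deviations $\sigma_g=\sqrt2/T_2^*$ and $\sigma_e$ per component. The model of Ref. [3] is the case $\sigma_e=0$.

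Let $s=\pm1$ label the spin along $y$. A pulse preserves $s$, and the trion then decays with equal amplitudes to both ground states $s'$. The photon is $H$-polarized if $s'=s$ and $V$-polarized otherwise. The two lines of each polarization are split by $\Delta_H=\omega_g-\omega_e$ or $\Delta_V=\omega_g+\omega_e$. When the four lines are resolved, the photon therefore carries an input qubit $I$ recording $s$ and an output qubit $O$ recording $s'$. One cycle ideally acts as

$$W|s\rangle=|s\rangle_I\otimes\frac1{\sqrt2}\sum_{s'}|s'\rangle_O|s'\rangle_{\rm spin}.\tag{1}$$

Writing $|\Phi\rangle$ for the Bell pair in Eq. (1), $n$ cycles give

$$|\psi\rangle_{I_1}\,|\Phi\rangle_{O_1I_2}\,|\Phi\rangle_{O_2I_3}\cdots|\Phi\rangle_{O_n,\rm spin}.\tag{2}$$

The initial spin state $\psi$ ends up in $I_1$, which is discarded, so no initialization is needed. A Hadamard gate on every $O_k$, followed by a controlled-$Z$ between $I_k$ and $O_k$ for $k\ge2$, turns the rest into a $2n$-qubit linear cluster state. Each gate acts inside one photon and is deterministic in linear optics. Every bipartition of the $n+1$ particles cuts a Bell pair, so a fidelity above $1/2$ implies that they are genuinely entangled.

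A decoder made of fast switches, a delay $\delta$, beam splitters and phase modulators sends the four lines into four paths with one common wavepacket (see supplementary). We denote by $F_n$ the fidelity to the cluster state. It counts any departure from this wavepacket as an error, so it accounts for photon distinguishability. It is not conditioned on emission. For every $n$ and every initial spin state, we find

$$F_n\ \ge\ \eta^n\Big[1-\frac{n\epsilon}{2}-\frac32\,n(n+5)\,r^2\Big]_+^2,\tag{3}$$

$$\epsilon=\tfrac14(1+2r)^2(\sigma_gu_g+\sigma_eu_e)^2,\qquad r=\frac{\sigma_g}{\omega_g}+\frac{\sigma_e}{\omega_e}.$$

Here $[x]_+=\max(x,0)$, and $u_g,u_e\le T$ are the root-mean-square times spent per cycle in the two doublets. The factor $\eta$ is the squared overlap of the emitted and target envelopes. It equals $1-e^{-T/T_1}$ up to corrections of order $B^{-2}$.

The compromise is gone because precession during emission now only sets the colour of the photon, and a cycle need only last a few lifetimes. Let $\zeta=\sigma_gT_1<1$ and $\sigma_e=0$. With $T=2T_1\ln(1/\zeta)$, Eq. (3) gives, in the limit of large $B$,

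$$F_n\ \ge\ 1-n\,\zeta^2\,(1+\ln^2\zeta).\tag{4}$$

The same scaling holds at any fixed ratio $\sigma_e/\sigma_g$.

We now compare this with polarization encoding. To leading order, the LR rotation angle has variance $\omega_g^2T_1^2+(\pi\sigma_g/2\omega_g)^2$, which suggests an error per photon of at least $\pi\zeta/4$. We prove that this linear scaling cannot be avoided. For $\zeta\le1$,

$$F_n^{\rm LR}\ \le\ \tfrac14+\exp\big(-c\,\zeta\,\lfloor n/4\rfloor\big),\tag{5}$$

where $c>0$ is an absolute constant that we have not optimized. Equation (5) holds for every transverse field, pulse period, linear excitation polarization and trion Hamiltonian. It even allows each photon to undergo a polarization rotation that depends on all emission times and on the Overhauser fields. This includes dynamic modulation of the kind recently used on biexciton cascades [16]. A fidelity above $1/2$ thus requires $n=O(1/\zeta)$ in the LR protocol, while Eq. (4) reaches $n$ of order $1/(\zeta\ln\zeta)^2$.

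The gap widens if the receiver knows the actual spin splittings, as Eq. (5) already permits. The dominant nuclear error is then a known phase on each path, and correcting it replaces $u_g$ and $u_e$ by $\delta/2$ in Eq. (3). Since $\delta\propto1/B$, the bound approaches one for any $n$ and any $T_2^*$ when $T$ and $B$ are large enough. Slow nuclear fields can be tracked in real time [17], but we do not analyse that estimation here.

Table I evaluates Eq. (3) at $B=2.06$ T. The second row keeps the lifetime, $g$-factors, nuclear noise and pulse spacing of Ref. [3]. It improves every fidelity reported there, for states with twice as many qubits per photon. The third row is an illustrative positively charged dot with the 20 ns hole coherence of Ref. [4].

| Fidelity (%) | $n=1$ | $n=2$ | $n=3$ | $n=4$ | Photons at $F\approx1/2$ |
|---|---|---|---|---|---|
| LR protocol, model values of Ref. [3] | 80 | 63 | 50 | 41 | 3 |
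| This protocol, same device | ≥94 | ≥89 | ≥84 | ≥79 | ≥11 |
| This protocol, hole spin | ≥97 | ≥95 | ≥93 | ≥91 | ≥24 |
| This protocol, same device, known splitting | ≥99 | ≥98 | ≥97 | ≥96 | ≥56 |

**Table I. Spin–$n$-photon fidelities.** The first row refers to $n+1$ qubits and is conditioned on photon detection. The others refer to $2n$ qubits and are unconditioned lower bounds (see Methods).

We finally discuss how the state can be used. Reading one qubit of each photon at detection leaves the ordinary LR cluster on the other, up to known Pauli corrections. The second qubit also helps to connect chains. We apply the pairwise fusion of Yamazaki and Azuma [18] in a suitable basis. It joins two ideal chains with probability $3/4$, without ancillas, and reconnects each chain when it fails. Moreover, no heralding photon is needed. At the brightness and clock rate of Ref. [3], spin–photon–photon entanglement would leave the device at 2.8 MHz instead of 0.52 MHz.

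These results are theoretical, and we report no experiment or simulation. The model omits phonon dephasing, re-excitation, nuclear feedback and optical loss, including loss in the decoder. Table I should therefore not be ranked directly against measured records. At 2.06 T, the cavity must enhance four lines spanning 107 µeV, and the decoder must switch at 8.6 GHz. Instantaneous excitation is also a stronger assumption than at weak field. We estimate that a 4 ps jitter in the excitation instant adds about 1% error per photon. Equation (5) does not cover time-bin schemes, decoupling pulses or feedback on the emitter.

In conclusion, keeping the photon frequency as a qubit removes the competition between precession and emission. The attainable cluster length improves quadratically, up to logarithms, and each photon carries two qubits. The emitter needs only a static field and a periodic pulse train, and all remaining control acts on the light.

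## Methods

**Parameters.** From Ref. [3] we take $T_1=200$ ps, electron and hole $g$-factors of 0.6 and 0.3, and a 10.5 mT Overhauser field. The latter gives $\sigma=0.554$ ns$^{-1}$ for the electron. We choose $\delta=810/14$ ps and $B=2.058$ T, so that $|\Delta_H|\delta=\pi$ and $\Delta_V\delta=3\pi$. For the hole spin we exchange the two doublets and set $\sigma_g=\sqrt2/(20\ {\rm ns})$.

**Evaluation.** Table I follows by substitution in Eqs. (3), (S4) and (S5):

| Row | $T$ | $\eta$ | Bound on $\epsilon$ | $r$ |
|---|---|---|---|---|
| 2 | $14\delta$ | 0.9775 | 0.0329 | 0.00510 |
| 3 | $22\delta$ | 0.9931 | 0.0149 | 0.00640 |
| 4 | $22\delta$ | 0.9931 | $6.6\times10^{-5}$ | 0.00510 |

---

# Supplementary material

## I. Model for the cluster state generation process

### A. General framework

We use the four-level model of Ref. [3], extended to noise in the excited doublet. Let $\mathbf P=(X,Y,Z)$ be the Pauli matrices, with $z$ the optical axis. We take $\omega_g,\omega_e>0$. A change of relative sign exchanges the roles of $\Delta_H$ and $\Delta_V$.

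**Hypothesis 1.** *Each pulse instantaneously maps the ground doublet onto the excited doublet. Both trion states decay at rate $1/T_1$, conserving the spin along $z$ and emitting an $R$ or $L$ photon accordingly.*

**Hypothesis 2.** *Doublet $j=g,e$ has Hamiltonian $\frac12(\omega_j\hat{\mathbf y}+\mathbf b_j)\cdot\mathbf P$. Each $\mathbf b_j$ is constant during a run and is a centred isotropic Gaussian vector, with variance $\sigma_j^2$ per component. The two vectors may be correlated.*

Write $G_b$ and $K_b$ for the ground and excited propagators, and $\mathbb E$ for the average over the fields. Set
$$\phi(t)=e^{-t/2T_1}/\sqrt{T_1},\qquad p_T=1-e^{-T/T_1}.$$
With $|H\rangle,|V\rangle=(|R\rangle\pm|L\rangle)/\sqrt2$, the emission operators are $A_H=1/\sqrt2$ and $A_V=Z/\sqrt2$. A cycle in which the photon is emitted acts as

$$V_b=\sum_{p=H,V}\int_0^T\!dt\,\phi(t)\,G_b(T-t)A_pK_b(t)\otimes|p,t\rangle.\tag{S1}$$

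The component of the full state with one photon in each of $n$ cycles is $V_b^n|\psi\rangle$. All other components are counted as failures, in both protocols.

### B. Target state

Let $a(t)\ge0$ be an envelope on $[0,T]$ such that

$$\int a^2\,dt=1,\qquad\int a^2e^{i\Delta_Ht}\,dt=\int a^2e^{i\Delta_Vt}\,dt=0.\tag{S2}$$

Define $W$ by Eq. (S1) with $\mathbf b_g=\mathbf b_e=0$ and $\phi$ replaced by $a$. The eigenstates $|s\rangle=(|{\uparrow}\rangle+is|{\downarrow}\rangle)/\sqrt2$ of $Y$ satisfy $Z|s\rangle=|{-s}\rangle$. Hence $W$ has the form (1), with

$$|s\rangle_I|s'\rangle_O=\int_0^T\!dt\,a(t)\,e^{-i[s\omega_et+s'\omega_g(T-t)]/2}\,|p,t\rangle,\tag{S3}$$

where $p=H$ if $s=s'$ and $p=V$ otherwise. The time-dependent phase is $e^{is'\Delta_pt/2}$, so Eq. (S2) makes these four modes orthonormal.

We set $\sqrt\eta=\int a\phi\,dt$ and introduce the probability density $w=a\phi/\sqrt\eta$. The dwell times in Eq. (3) are defined by $u_g^2=\langle(T-t)^2\rangle_w$ and $u_e^2=\langle t^2\rangle_w$.

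### C. Envelope and decoder

Suppose first that $\omega_e/\omega_g$ is a ratio of integers of opposite parity, such as the value $1/2$ of Ref. [3]. There is then a delay $\delta\propto1/B$ for which $\Delta_H\delta$ and $\Delta_V\delta$ are odd multiples of $\pi$. Take $T$ to be a multiple of $2\delta$, and call the intervals $[2j\delta,(2j+1)\delta)$ early. For early $t$, set $a(t)=a(t+\delta)\propto\phi(t)$. The contributions of $t$ and $t+\delta$ cancel in the oscillating integrals of Eq. (S2).

The decoder has four stages:

1. A polarizing beam splitter separates $H$ from $V$.
2. In each arm, a switch sends the early intervals through a delay $\delta$, so that times $t$ and $t+\delta$ arrive together in two paths.
3. The relative amplitude of these paths is $e^{is'\Delta_p\delta/2}=\pm i$, with opposite signs for the two values of $s'$. A balanced beam splitter separates the two cases exactly.
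4. A phase modulator on each output removes the phase in Eq. (S3).

The four modes leave in four paths with the same envelope.

Put $\varrho=e^{-\delta/2T_1}$. The early intervals carry the weight $p_T/(1+\varrho^2)$ of $\phi^2$, which gives

$$\eta=p_T\,\frac{(1+\varrho)^2}{2(1+\varrho^2)}.\tag{S4}$$

Under both $w$ and $\phi^2/p_T$, the time is an early time with the same distribution, plus an independent shift by $\delta$. The shift has probability $\varrho/(1+\varrho)$ under $w$, and the smaller probability $\varrho^2/(1+\varrho^2)$ under $\phi^2/p_T$. Since $(T-t)^2$ decreases on $[0,T]$, its mean is smaller under $w$. The ratio of the two densities is at most the ratio of the two shift probabilities. Therefore

$$u_g^2\le\frac{(T-T_1)^2+T_1^2}{p_T},\qquad u_e^2\le2T_1^2\,\frac{1+\varrho^2}{\varrho+\varrho^2}.\tag{S5}$$

For any other ratio $\omega_e/\omega_g\neq1$, an envelope still exists at large $B$, although we give no explicit decoder for it. Consider the five functions $1$, $\cos\Delta_pt$ and $\sin\Delta_pt$, and let $\langle\cdot\rangle$ be the average with density $\phi^2/p_T$. We have $|\langle e^{i\nu t}\rangle|\le2/(p_T|\nu|T_1)$, so their Gram matrix is ${\rm diag}(1,\frac12,\frac12,\frac12,\frac12)+O(1/B)$.

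The linear conditions (S2) on $a^2=(1+h)\phi^2/p_T$ thus have a solution $h=O(1/B)$ in their span, with $\langle h\rangle=0$. From $\sqrt{1+h}\ge1+h/2-h^2/2$ we obtain $\eta=p_T[1-O(B^{-2})]$.

## II. Derivation of the spin–$n$-photon fidelity lower bound

By linearity it suffices to treat a pure initial state. Discarding $I_1$ cannot lower the fidelity, and the gates inside each photon preserve it. Hence

$$F_n\ge\mathbb E|\Lambda|^2\ge(\mathbb E\,{\rm Re}\,\Lambda)^2,\qquad\Lambda=\langle W^n\psi|V_b^n\psi\rangle.\tag{S6}$$

### A. Reduction to two-by-two matrices

Let $\mathcal D(Q)=\sum_pA_p^\dagger QA_p=(Q+ZQZ)/2$. For emission times $t_1,\dots,t_n$, the propagators before, between and after the emissions are

$$U_0=K_b(t_1),\qquad U_k=K_b(t_{k+1})G_b(T-t_k),\qquad U_n=G_b(T-t_n).$$

Let $\tilde U_k$ be their values without Overhauser fields, and put $\mathcal M_k(Q)=\tilde U_k^\dagger QU_k$. Contracting the photons in Eq. (S1) gives

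$$\Lambda=\eta^{n/2}\big\langle\langle\psi|\,\mathcal M_0\mathcal D\mathcal M_1\cdots\mathcal D\mathcal M_n(1)\,|\psi\rangle\big\rangle_w,$$

where the times are independent with density $w$.

All these matrices have the form $q+i\mathbf q\cdot\mathbf P$ with real coefficients. Their operator norm is the Euclidean norm of $(q,\mathbf q)$. Only the final value $q_{\rm f}$ of $q$ contributes to ${\rm Re}\,\Lambda$, whatever $\psi$. We call the part of a matrix along $1,iY$ even, and the part along $iX,iZ$ odd.

Let $\Omega_j$ be the length of $\omega_j\hat{\mathbf y}+\mathbf b_j$ and $\alpha_j$ its angle to $\hat{\mathbf y}$. Put $\rho_j=|\mathbf b_j|/\omega_j$ and $\rho=\rho_g+\rho_e$. Then

$$\sin\alpha_j\le\rho_j,\qquad1-\cos\alpha_j\le2\rho_j^2.$$

The first inequality bounds the distance from $\omega_j\hat{\mathbf y}$ to the precession axis. The second is trivial for $\rho_j\ge1$, and otherwise follows from $1-\cos\alpha_j\le\sin^2\alpha_j$.

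A propagator of doublet $j$ over a time $u$ therefore has an odd part of norm at most $\rho_j$. Its even part lies within $2\rho_j^2$ of $e^{-i\Omega_juY/2}$. In particular, the odd part of $U_k$ has norm at most $\rho$.

The map $\mathcal D$ keeps only $(q,q_z)$. On this pair, $\mathcal D\mathcal M_k$ is a real contraction with first diagonal entry $m_k=\frac12{\rm Tr}(\tilde U_k^\dagger U_k)$. Since $\tilde U_k$ is even and $Z$ is odd, the off-diagonal entries involve only the odd part of $U_k$. They are at most $\rho$ in modulus.

Starting from $(1,0)$, we have $|q_z|\le l\rho$ after $l$ steps. The next step changes $q$ into $m_kq$ with an error of at most $l\rho^2$. Summing over the $n+1$ steps gives

$$q_{\rm f}\ \ge\ \prod_{k=0}^nm_k-\frac{n(n+1)}2\rho^2\ \ge\ 1-\sum_{k=0}^n(1-m_k)-\frac{n(n+1)}2\rho^2.\tag{S7}$$

The last step uses $1-mm'\le(1-m)+(1-m')$ for $|m|,|m'|\le1$.

### B. Lower bound for $m_k$

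Put $d_j=\Omega_j-\omega_j$ and $\theta_k=d_g(T-t_k)+d_et_{k+1}$. The first term is absent for $k=0$, and the second for $k=n$. The bounds on the even and odd parts give

$$m_k\ge\cos(\theta_k/2)-2\rho_g^2-2\rho_e^2-\rho_g\rho_e.$$

Only $2\rho_e^2$ is subtracted for $k=0$, and only $2\rho_g^2$ for $k=n$. Consequently

$$\sum_{k=0}^n(1-m_k)\le\frac18\sum_{k=0}^n\theta_k^2+2n\rho^2.\tag{S8}$$

Concavity of the square root gives $0\le d_j-b_{j,y}\le|\mathbf b_j|^2/2\omega_j$. Since $\mathbb E|\mathbf b_j|^4=15\sigma_j^4$, Minkowski's inequality yields $(\mathbb E\,d_j^2)^{1/2}\le\sigma_j(1+2r)$. Applying it again, and grouping the two end terms, we find

$$\sum_k\mathbb E\langle\theta_k^2\rangle_w\le4n\epsilon,\qquad\mathbb E\rho^2\le3r^2.$$

Inserting these bounds into Eqs. (S6)–(S8) proves Eq. (3).

For Eq. (4), take $T=2T_1\ln(1/\zeta)$ and use $u_g\le T$. As $B\to\infty$, we have $r\to0$ and $\eta\to1-\zeta^2$. The limit of the bound is then at least
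$$(1-\zeta^2)^n\big[1-\tfrac n2\zeta^2\ln^2\zeta\big]_+^2\ \ge\ 1-n\zeta^2(1+\ln^2\zeta).$$

### C. Known splittings

Consider the explicit decoder of Sec. I C, and let $\bar t$ be the midpoint of the pair of times containing $t$. Multiply the modes (S3) by $e^{-i[sd_e\bar t+s'd_g(T-\bar t)]/2}$. This factor is constant on each pair, so a phase modulator on each output path can remove it.

In the proof above, $\tilde U_k$ acquires a rotation about $y$ and remains even. The angles become $\theta_k=d_g(\bar t_k-t_k)+d_e(t_{k+1}-\bar t_{k+1})$, with $|t-\bar t|=\delta/2$. Equation (3) therefore holds with $u_g=u_e=\delta/2$.

## III. Derivation of the upper bound for polarization encoding

Here $F_n^{\rm LR}$ is the fidelity of the $n$ polarization qubits and the spin to a linear cluster state in emission order. Arbitrary single-qubit unitaries are allowed, depending on the emission times and on $\mathbf b_g,\mathbf b_e$. The period $T$ is fixed, and the initial spin state is arbitrary.

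### A. Reduction to one precession angle

Fix the fields and the emission times, whose density is $\prod_k\phi^2(t_k)$. Measure the uncorrected photons in the $R/L$ basis, with outcomes $z_k=\pm1$. A $2\times2$ unitary flips both basis states with equal probability. The products $z_kz_{k+1}$ are therefore independent, with means

$$C_k(t_k,t_{k+1})=\tfrac12{\rm Tr}(ZU_kZU_k^\dagger).$$

A change of linear excitation polarization inserts a rotation about $z$ between the two factors of $U_k$, which we allow.

In a linear cluster state, the qubits $4l-2$ and $4l-1$, for $l=1,\dots,m=\lfloor n/4\rfloor$, are jointly maximally mixed. Indeed, a stabilizer supported on this set can only contain generators centred in it. Each such generator leaves an uncancelled $Z$ on a neighbour outside the set. In any locally rotated target, the corresponding $m$ products are thus independent and unbiased.

A measurement cannot decrease the fidelity, so the conditional fidelity is at most

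$$\prod_{l=1}^m\frac{1+\sqrt{1-C_{4l-2}^2}}2\le\prod_{l=1}^m\Big(1-\frac{C_{4l-2}^2}4\Big).\tag{S9}$$

The factors involve disjoint pairs of times and are positive. We may therefore extend each time integral from $[0,T]$ to $[0,\infty)$, keeping the same formula for $C_k$. From now on, times are exponential variables of mean $T_1$.

To eliminate the trion dynamics, fix $t$ and consider $f(t')=C_k(t,t')\phi(t')$. It lies in the span of $e^{(-1/2T_1+i\nu)t'}$, with $\nu\in\{0,\pm\Omega_e\}$. Differentiation $D$ preserves this subspace of $L^2(0,\infty)$. For every element of it,
$$|f(0)|^2=-\langle f,(D+D^\dagger)f\rangle.$$
The operator $-(D+D^\dagger)$ is thus positive, and its trace is at most $3/T_1$. It follows that $\langle C_k^2\rangle_{t'}\ge C_k(t,0)^2/3$.

Write $\Omega=\Omega_g$ and $\mu=1-b_{g,z}^2/\Omega^2$. Then $C_k(t,0)$ equals

$$v=1-\mu+\mu\cos\theta,\qquad\theta=\Omega(T-t),$$

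and Eq. (S9) gives

$$F_n^{\rm LR}\le\mathbb E\exp\big(-m\langle v^2\rangle_t/12\big).\tag{S10}$$

### B. Spread of the precession angle

Set $\kappa=\sqrt\zeta/1280$. We show that, for all $\omega_g$ and $T$,

$$\Pr\nolimits_{t,\mathbf b_g}(|v|\le\kappa)\le1/8.\tag{S11}$$

If $2\mu-1\le-1/16$, then $v\ge1-2\mu>\kappa$, and the event is impossible.

Next, $2\mu-1=-\tanh\ln(|b_{g,z}|/\Omega_\parallel)$, where the in-plane Larmor frequency $\Omega_\parallel$ is independent of $b_{g,z}$. The density of $\ln|b_{g,z}|$ is at most $\sqrt{2/\pi e}<0.484$. Hence $|2\mu-1|<1/16$ has probability at most $0.968\,{\rm artanh}(1/16)<1/16$.

It remains to treat $2\mu-1\ge1/16$. Wherever $|v|\le\kappa$, we have

$$|dv/d\theta|=\sqrt{(1-v)(2\mu-1+v)}\ge1/8.$$

These angles form an even, $2\pi$-periodic set of measure at most $32\kappa$ per period. They satisfy $|\theta|>1$, because $\cos\theta\le v\le1/2$.

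For any nonnegative unimodal function $g$,
$$\sum_lg(\theta+2\pi l)\le\max g+\frac1{2\pi}\int g,$$
as one sees by counting lattice points in its level intervals. We apply this in two cases, separated by $\Omega_*=\sqrt{\sigma_g/T_1}$.

* **Case $\Omega\ge\Omega_*$.** Given $\mathbf b_g$, the angle $\theta$ has a unimodal density with maximum $1/\Omega T_1\le\zeta^{-1/2}$. This case contributes at most $32\kappa(\zeta^{-1/2}+1/2\pi)$.

* **Case $\Omega<\Omega_*$.** The event requires $|T-t|>1/\Omega_*$. Condition on such a $t$ and on the line spanned by the Larmor vector, which fixes $\mu$. The signed coordinate $y$ on this line has density
$$\frac{y^2e^{-\xi^2/2}}{\sqrt{2\pi}\,\sigma_g(y_0^2+\sigma_g^2)},\qquad\xi=\frac{y-y_0}{\sigma_g},$$
where $y_0$ is the projection of $\omega_g\hat{\mathbf y}$ on the line. Since $y^2\le(y_0^2+\sigma_g^2)(1+\xi^2)$, this density lies below $(2+\xi^2)e^{-\xi^2/2}/(\sqrt{2\pi}\,\sigma_g)$. That function is unimodal, with maximum below $0.8/\sigma_g$ and integral 3. Rescaling to the angle $y(T-t)$, this case contributes at most $32\kappa(0.8\,\zeta^{-1/2}+3/2\pi)$.

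For $\zeta\le1$, the two contributions add up to less than $80\kappa/\sqrt\zeta=1/16$. This proves Eq. (S11).

By Markov's inequality, with probability at least $3/4$ over $\mathbf b_g$ we have $\Pr_t(|v|\le\kappa)\le1/2$, and hence $\langle v^2\rangle_t\ge\kappa^2/2$. Equation (S10) then gives Eq. (5) with $c=1/(24\cdot1280^2)$. This small constant establishes the scaling only, and Table I does not use it.

## IV. Measurement and fusion of the ideal state

### A. Recovering the LR cluster

Treat $s$ as a bit. Let $\mathsf H$ and $\bar Z$ be the Hadamard and phase-flip gates in this basis, and let $\mathsf C|s\rangle=|s\rangle_I|s\rangle_{\rm spin}$ be the copy operation. A Hadamard on $O$ acts on $|\Phi\rangle$ as a Hadamard on the spin. Following it by a CNOT from $I$ to $O$ gives

$${\rm CNOT}\;\mathsf H_O\,W=\frac1{\sqrt2}\sum_{f=0,1}\bar Z^f\,\mathsf H\,\mathsf C\otimes|f\rangle_O,$$

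with $\bar Z^f\mathsf H$ acting on the spin. This is an LR step followed by $\bar Z^f$, which the next emission passes to the next photon. The bit $f$ is read when the photon is detected, so the correction is known before the next photon is measured.

### B. Fusion

With $P_0=1$ and $P_{1,2,3}=X,Y,Z$, Eq. (1) can be written as
$$W=\frac12\sum_{j=0}^3P_j\otimes|j\rangle,$$
where the $|j\rangle$ form an orthonormal basis of the photon. Take one interior photon from each of two chains and convert this basis into four paths. As in Ref. [18], combine equally labelled paths on balanced beam splitters and count the photons. The two labels are independent and uniform.

With probability $3/4$, the detected labels $j$ and $l$ differ. The operator inserted in the two chains is then proportional to

$$P_j\otimes P_l\pm P_l\otimes P_j=(P_j\otimes P_l)(1\pm P_i\otimes P_i),$$

where $P_i\propto P_jP_l$. This is a parity projection, up to known Pauli operators. It leaves the four qubits that were paired with the two photons in a GHZ state, up to known local gates, and so joins the chains.

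Otherwise the inserted operator is $P_j\otimes P_j$. Each chain is then reconnected by a Bell pair across its measured photon.
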